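# Light cones from free fall: the Ehlers–Pirani–Schild theorem without axioms on light

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehlers, Pirani and Schild derived Weyl geometry from axioms on free fall and on light. The quadratic shape of the light cone enters through a differentiability axiom, whose removal has been expected to lead to Finsler geometry. We show that, for generic free fall in dimension $n\ge4$, no axiom on light is needed. If the relation "a free particle can travel from $x$ to $y$" is transitive, then a light cone exists, it is quadratic and Lorentzian, and free fall is that of a Weyl connection. In dimension three there is exactly one further generic possibility, a geometry with a cubic dispersion relation that depends on an arbitrary function of three variables.

## 1. Introduction

### 1.1 Previous results

Weyl [W] proved that a Weyl metric is determined by its light cones and its unparametrized geodesics. Ehlers, Pirani and Schild (EPS) [EPS] claimed the corresponding existence statement: if the null geodesics of a conformal structure are geodesics of a projective structure, then that projective structure contains a Weyl connection. Matveev and Scholz [MS] proved this. Matveev [M] showed that a generic metric is determined, among metrics and up to a constant factor, by its geodesics alone.

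All these results presuppose quadratic cones. EPS obtain such cones by postulating that a radar function is twice differentiable across a world line. This postulate has been criticized repeatedly [TV, LP, BJS]. Lämmerzahl and Perlick [LP, §3] observe that dropping it "leads to some kind of Finsler geometry", with the details still to be worked out. Berwald spacetimes give examples, and Pfeifer [P] records as open whether they are the only ones.

In complex geometry, Hwang [H] proved a flatness theorem for cone structures modelled on a fixed nonsingular hypersurface of degree at least four. There the algebraicity, the nonsingularity and the fixed type of the cones are hypotheses.

Here we determine all cones compatible with generic free fall. We do not assume that they are quadratic, algebraic, smooth, convex, or of the same shape at different points.

### 1.2 Causal structures

Let $\nabla$ be a smooth torsion-free connection on a manifold $M$ of dimension $n\geq3$. Write $R$ for its curvature and $[\nabla]$ for its projective class. On a geodesically convex neighbourhood put $\log_x=\exp_x^{-1}$.

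**Definition.** A *causal structure* for $[\nabla]$ is an open set $\mathcal T\subset TM\setminus0$, invariant under positive scaling and with all fibres $C_x=\mathcal T\cap T_xM$ nonempty, that satisfies two conditions.

* **Inertia.** A geodesic whose velocity lies in $\mathcal T$ at one time has its velocity in $\mathcal T$ at all times.
* **Transitivity.** Every point has a convex neighbourhood on which the relation $x\ll y\iff\log_xy\in\mathcal T$ is transitive.

Thus $\mathcal T$ is the set of velocities of free particles. Light is not mentioned.

### 1.3 Genericity

Some hypothesis on $\nabla$ is necessary. In flat space every constant open convex cone not containing $0$ is a causal structure. If the level sets of a submersion $t$ are totally geodesic, as in Newton–Cartan gravity and in static spacetimes, then $\{dt>0\}$ is a causal structure.

On $T^*M$ consider the vector fields
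$$h_i=\frac{\partial}{\partial x^i}+\Gamma^a_{ib}p_a\frac{\partial}{\partial p_b},\qquad \xi_{ij}=p_ih_j-p_jh_i,\qquad E=p_a\frac{\partial}{\partial p_a}.$$
The $\xi_{ij}$ move the hyperplane $\ker p$ by parallel transport in directions inside itself. Their span is one of the two Legendrian distributions of Takeuchi [T].

These fields are polynomial in $p$, so they can be evaluated at complex $p\neq0$. Let $\mathcal L(x,p)\subset\mathbb C^{2n}$ be the span of the values of $E$, the $\xi_{ij}$, and all their iterated brackets. Put
$$r(x,p)=\max\{0,\ \dim\mathcal L(x,p)-n-1\}\le n-1 .$$
We show in §2 that $r\geq r_0$, where $r_0(x,p)$ is the rank of
$$\Phi_p:\Lambda^2\ker p\to(\ker p)^*,\qquad \Phi_p(X\wedge Y)(Z)=p(R(X,Y)Z).$$
Let $J_v$ be the tidal operator $X\mapsto R(X,v)v$ on $T_xM/\mathbb Rv$.

**Definition.** The class $[\nabla]$ is *generic at $x$* if:

* **(G1)** $r(x,p)=n-1$ for some $p$.
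* **(G2)** For $j=0,\dots,n-3$, the variety $\{p:r(x,p)\le j\}\subset\mathbb{CP}^{n-1}$ has dimension less than $j$. For $j=0$ this means that it is empty.
* **(G3)** Some $J_v$ has $n-1$ distinct complex eigenvalues.

It is *strongly generic at $x$* if these conditions hold with $r_0$ in place of $r$. This is an algebraic condition on the curvature at $x$, and it implies genericity.

A projective change alters $\xi_{ij}$ by a multiple of $E$, leaves $\Phi$ unchanged, and adds a scalar to $J_v$. So both conditions are projectively invariant.

They also persist under small changes of $x$ and of a finite jet of $\nabla$. Indeed, finitely many minors define the varieties in (G2), and the dimension of a projective variety is upper semicontinuous.

### 1.4 Results

We first define the exceptional geometry. Let $k$ be a smooth function on an open subset of $\mathbb R^3$ that omits the value $-1$. Put
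$$H_k=\tfrac13(p_1^3+p_2^3+p_3^3)+k\,p_1p_2p_3,\qquad u_a=\frac{\partial_ak}{1+k^3}.$$
Define a torsion-free connection by
$$\Gamma^a_{aa}=-k^2u_a,\qquad\Gamma^a_{bc}=-ku_a,\qquad\Gamma^a_{bb}=u_c,\qquad\Gamma^a_{ab}=0,\tag{1}$$
where $\{a,b,c\}=\{1,2,3\}$ and there is no summation.

If $k<-1$, let $C_x$ consist of the vectors on which every nonzero $p$ with $p_1,p_2,p_3\geq0$ and $H_k(p)\le0$ is positive. We call (1), together with these cones, a *Hesse geometry*.

**Theorem A.** *Let $[\nabla]$ be generic at every point, and let $\mathcal T$ be a causal structure. Near every point of an open dense set $M'\subset M$, one of the following holds.*

1. *The $C_x$ are the future timelike cones of a smooth Lorentzian conformal structure $[g]$, and $[\nabla]$ contains a Weyl connection of $[g]$.*
2. *$n=3$, and $([\nabla],\mathcal T)$ is a Hesse geometry in suitable coordinates.*

*Alternative 1 holds near every strongly generic point. If $M$ is connected, then $\mathcal T$ and $-\mathcal T$ are the only causal structures for $[\nabla]$.*

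The next theorem uses the compatibility condition of [EPS, MS] itself. It applies to any nondegenerate piece of a dispersion relation, in any signature.

**Theorem B.** *Let $[\nabla]$ be generic at every point. Let $\Sigma\subset T^*M\setminus0$ be a smooth conic hypersurface projecting onto $M$. Suppose that locally $\Sigma=\{F=0\}$, where $F$ is homogeneous of degree one in $p$, $\partial_pF\ne0$, and $\partial_p^2F$ has rank $n-2$ on $T_p\Sigma_x$. Suppose that the bicharacteristics of $\Sigma$ project to geodesics of $[\nabla]$.*

*Then near every point of an open dense subset of $M$, one of the following holds.*

1. *$\Sigma$ lies in the null cone of a conformal structure $[g]$, and $[\nabla]$ contains a Weyl connection of $[g]$.*
2. *$n=3$, and in suitable coordinates $\Sigma\subset\{H_k=0\}$ and $[\nabla]$ contains (1).*

**Theorem C.** *For every function $k<-1$, the Hesse cones form a causal structure for (1). For a nonempty open set of finite jets of $k$ at a point, (1) is generic near that point. There it is not projectively equivalent, on any open set, to a Weyl connection of any signature.*

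**Theorem D.** *(a) For $n\geq4$, strong genericity holds on an open dense set of Ricci-flat algebraic curvature tensors. The same is true among all metric curvature tensors, and among curvature tensors of Weyl connections.*

*(b) A Kerr metric with nonzero mass and rotation is generic on an open dense set.*

So in dimension $n\ge4$, generic free fall leaves no room for Finslerian light cones. By (b) and openness, this applies locally to all small perturbations of free fall in Kerr, metric or not.

We retain the EPS description of free fall by a smooth projective structure. We do not classify causal structures in the non-generic case.

## 2. Hypersurfaces tangent to the fields $\xi_{ij}$

Identify vertical vectors on $T^*M$ with covectors. Modulo $E$ they are elements of $(\ker p)^*$. The fields
$$Z_{ijl}=p_i[h_j,h_l]+p_j[h_l,h_i]+p_l[h_i,h_j],\qquad\text{where } [h_i,h_j]=R^a{}_{bij}\,p_a\frac{\partial}{\partial p_b},$$
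are vertical and quadratic in $p$. Modulo $E$, their values span the image of $\Phi_p$.

For a section $X(x,p)$ of $\ker p$, put $X^h=X^ih_i$. The vertical part of $[X^h,Y^h]$ is $p\circ R(X,Y)$. Its horizontal part lies over $\ker p$, because $h_ip_j=h_jp_i$. So the $Z_{ijl}$ are locally combinations of the $\xi_{ij}$ and their brackets.

Let $\vartheta=p_idx^i$. For a vertical field $Z$,
$$\vartheta([X^h,Z])=\langle Z,X\rangle.\tag{2}$$
If $r_0>0$, then $\mathcal L$ contains $E$, the $n-1$ directions $X^h$, a further $r_0$ vertical directions, and, by (2), a direction outside $\ker\vartheta$. This proves $r\ge r_0$.

In the rest of §§2–4, $[\nabla]$ is generic at every point.

The following fact about derivations goes back to Zariski.

**Lemma 1.** *Let a proper ideal $I\subset\mathbb C[[z]]$ be preserved by derivations $D_1,\dots,D_m$ whose values at $0$ are linearly independent. Then $\dim\mathbb C[[z]]/I\ge m$.*

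*Proof.* The map $f\mapsto(e^{t_1D_1}\cdots e^{t_mD_m}f)(0)$ is a local homomorphism to $\mathbb C[[t_1,\dots,t_m]]$ that kills $I$. It is surjective on linear terms, hence surjective. ∎

Let $H(x,p)$ be real, smooth in $x\in U$, and a homogeneous polynomial of degree $d\ge1$ in $p$. Write $H^b=\partial H/\partial p_b$. Call $H$ *admissible* if each $H_x$ is nonzero and squarefree and
$$h_iH=\mu\,p_i+\alpha_iH\tag{3}$$
for a smooth one-form $\alpha$ and a smooth function $\mu$ polynomial in $p$. If $H$ is viewed as a symmetric tensor, then $h_iH=\nabla_iH$. Below, "nonsingular" and "irreducible" refer to the hypersurface in $\mathbb{CP}^{n-1}$.

**Lemma 2.** *If $H$ is admissible, then $H_x$ is nonsingular for $x$ in an open dense subset of $U$. Two admissible polynomials on $U$ with irreducible fibres are pointwise proportional.*

*Proof.* Let $\Delta_x\subset\mathbb{CP}^{n-1}$ be defined by $H=\partial_pH=\partial_xH=0$. Suppose it is nonempty, of dimension $j$. Since $H_x$ is squarefree, $j\le n-3$.

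Take $p\in\Delta_x$. In the ring of formal Taylor series at $(x,p)$, let $I$ be generated by $H$ and all its first derivatives. By (3), the fields $E$ and $\xi_{ij}$ send $H$ to multiples of $H$. They therefore preserve $I$, and so do their brackets.

By Lemma 1, the quotient by $I$ has dimension at least $\dim\mathcal L(x,p)$. Fixing $x$ lowers the dimension by at most $n$ and leaves the affine cone over $\Delta_x$. Hence $j+1\geq\dim\mathcal L(x,p)-n$. So $r\le j$ on $\Delta_x$, contradicting (G2). Thus every $\Delta_x$ is empty.

Now let $p$ be a singular point of $H_x$. One of the real functions $f=\operatorname{Re}H$ or $f=\operatorname{Im}H$ on $U\times\mathbb C^n$ then satisfies $f=0$, $d_pf=0$ and $d_xf\ne0$ at $(x,p)$. So $x$ is a critical value of the projection $\{f=0,\ df\neq0\}\to U$. By Sard's theorem such $x$ form a null set. Nonsingularity is an open condition, so the first claim follows.

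For the second claim, suppose $H$ and $H'$ are not proportional on some open set. There $HH'$ is admissible. It is singular for every $x$, since the two hypersurfaces meet. This contradicts the first claim. ∎

**Proposition 3.** *Let $\Sigma\subset T^*M\setminus0$ be a smooth conic hypersurface, transverse to the fibres and tangent to all $\xi_{ij}$. Suppose that no open piece of a fibre $\Sigma_x$ lies in a hyperplane. Then a nonempty open subset of $\Sigma$ lies in $\{H=0\}$, where $H$ is admissible, every $H_x$ is nonsingular, and either $d=2$ or $n=d=3$.*

*Proof.* **Algebraicity.** On $\Sigma$ we have $\dim\mathcal L\le2n-1$. By (G1), some determinant of $2n$ of the fields spanning $\mathcal L$ is, locally in $x$, a nonzero homogeneous polynomial in $p$. It vanishes on $\Sigma$.

Consider open pieces of $\Sigma$ parametrized as $(x,p(x,b))$, with $(x,b)\in U\times B$. Choose a piece and a degree $d$ such that for every $x\in U$ some nonzero real form of degree $d$ vanishes on $p(x,B)$. Make this choice with $d$ minimal.

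Let $B'$ run through a countable base of $B$. The set of $x$ for which a nonzero form of smaller degree vanishes on $p(x,B')$ is closed, and by minimality it has empty interior. By Baire's theorem there is a point $x_0$ outside all these sets.

A nonzero form of degree $d$ vanishing on $p(x_0,B)$ is irreducible over $\mathbb C$. Otherwise a factor, and hence its real and imaginary parts, would vanish on some $p(x_0,B')$. So this form defines the Zariski closure of the piece and is unique up to scale.

Consequently, evaluation at finitely many points of $B$ has a one-dimensional kernel at $x_0$. Near $x_0$ the kernel has dimension at most one by semicontinuity, and at least one by our choice. It is therefore spanned by a form $H_x$ that depends smoothly on $x$ and vanishes on $p(x,B)$. This form is irreducible for $x$ near $x_0$.

**Admissibility.** Tangency gives $p\wedge\nabla H=H\,b$, where $b$ is a two-form linear in $p$. Then $p\wedge b=0$. Exactness of the Koszul complex gives $b=p\wedge\alpha$, with $\alpha$ independent of $p$, and then $\nabla H-\alpha H=\mu p$.

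By Lemma 2 we may shrink $U$ so that every $H_x$ is nonsingular. The hypothesis on hyperplanes gives $d\geq2$.

**The degree.** Differentiating (3) and skew-symmetrizing gives
$$Z_{ijl}H=(p\wedge d\alpha)_{ijl}\,H.\tag{4}$$
Fix $x$, and write $Z-\frac1d(p\wedge d\alpha)E=Z'_b\,\partial/\partial p_b$. Each $Z'_b$ is a three-form quadratic in $p$, and
$$\sum_bZ'_bH^b=0,\qquad p\wedge Z_b'=0.$$
The $H^b$ form a regular sequence of degree $d-1$. So all their syzygies are generated by the Koszul syzygies, which have degree $d-1$. If $d\geq4$, this gives $Z'=0$.

If $d=3$, then $Z'_b=\sum_cT_{bc}H^c$ with constant three-forms $T_{bc}$. The identity $\sum_c(p\wedge T_{bc})H^c=0$ is a linear syzygy, so $p\wedge T_{bc}=0$ for all $p$. For $n\geq4$ this forces $T_{bc}=0$, and again $Z'=0$.

But $Z'=0$ implies $\Phi_p=0$ for every $p$. Then each $J_v$ preserves every hyperplane and is scalar, contradicting (G3). ∎

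**Lemma 4.** *Let $H$ be admissible with nonsingular fibres.*

*(a) If $d=2$, then $[\nabla]$ contains a Weyl connection of $[H^{-1}]$.*

*(b) If $n=d=3$, there are local coordinates in which $H$ is proportional to $H_k$ and $[\nabla]$ contains (1).*

*Proof.* (a) This is essentially the theorem of [MS]. Write $\mu=-\eta_bH^b$. The connection $\nabla'_XY=\nabla_XY+\eta(X)Y+\eta(Y)X$ satisfies $\nabla'H=(\alpha+2\eta)\otimes H$.

(b) We first check that the connection (1) satisfies
$$h_iH_k=\mu_0\,p_i,\qquad \mu_0=\sum_{\text{cyclic}}u_1(p_2p_3-k^2p_1^2).\tag{5}$$
By linearity and symmetry we may take $u=(1,0,0)$. Then
$$\begin{aligned}
h_1H_k&=(1+k^3)p_1p_2p_3-k^2p_1(p_1^2+kp_2p_3)=p_1(p_2p_3-k^2p_1^2),\\
h_2H_k&=-kp_1(p_3^2+kp_1p_2)+p_3(p_2^2+kp_1p_3)=p_2(p_2p_3-k^2p_1^2),
\end{aligned}$$
and the third equation follows by symmetry.

Every nonsingular real cubic is real projectively equivalent to $H_k=0$ for some real $k\neq-1$, and it has an oval exactly when $k<-1$ [BM].

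The equivalence can be chosen smoothly in families. Indeed, the nine forms $p_aH_k^b$ are independent, since there are no linear syzygies. Their span does not contain $p_1p_2p_3$: give $p_a$ weight $a$ modulo $3$, and note that the only ones of weight zero are $p_a^3+kp_1p_2p_3$. So $(A,k)\mapsto H_k\circ A$ is a local diffeomorphism into the ten-dimensional space of cubic forms. Thus $H=H_k$ in a smooth local frame $e_a$.

Let $\nabla^0$ have the coefficients (1) in this frame, with $u_a=e_a(k)/(1+k^3)$. It satisfies (5). For $A=\nabla-\nabla^0$ we obtain
$$A^a_{ib}p_aH^b=(\mu-\mu_0)p_i+\alpha_iH.$$
So the quadratic form $\mu-\mu_0$ is annihilated by all $p_i$ in the ring $\mathbb R[p]/(H^1,H^2,H^3)$. The socle of this complete intersection lies in degree three. Hence $\mu-\mu_0=\eta_bH^b$ for some $\eta$. Since there are no linear syzygies,
$$A_XY=\eta(Y)X+\tfrac13\alpha(X)Y.$$

The coefficients (1) are symmetric and $\nabla$ is torsion-free. So the dual coframe satisfies $d\theta^a=-\chi\wedge\theta^a$, where $\chi=\frac13\alpha-\eta$. Differentiating gives $d\chi\wedge\theta^a=0$ for all $a$, so locally $\chi=df$. Then $e^f\theta^a=dx^a$ for suitable coordinates, in which $H$ is proportional to $H_k$.

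Rescale $H$ and repeat the argument in the coordinate frame. Now $\chi=0$, so $A$ is a projective change. ∎

**Proof of Theorem B.** Put $v=\partial_pF$, $m_i=h_iF$ and $f=m(v)$. The Hamiltonian field of $F$ is $v^ih_i-m_i\,\partial/\partial p_i$. A computation in normal coordinates shows that its projected curves have covariant acceleration
$$\partial_pf-2(\partial_p^2F)\,m.$$
On $\Sigma$ this is proportional to $v$.

Contracting with $p$ and using homogeneity gives $f=0$ on $\Sigma$. Hence $m\in T_p\Sigma_x$, and $\partial_pf$ is proportional to $v$. It follows that $m$ lies in the kernel of $\partial_p^2F|_{T_p\Sigma_x}$, which is $\mathbb Rp$. So the $\xi_{ij}$ are tangent to $\Sigma$.

By Proposition 3, every nonempty open subset of $M$ contains an open set $U$ carrying a polynomial $H$ as described there. Apply the proposition again to an arbitrary open subset of $\Sigma|_U$. By Lemma 2 it produces the same $H$ up to scale. So $H$ vanishes on a dense subset of $\Sigma|_U$, and hence on all of it. Lemma 4 completes the proof. ∎

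## 3. From transitivity to a smooth hypersurface

Let $\mathcal T$ be a causal structure. We work in a convex neighbourhood on which $\ll$ is transitive. Put $I^+(x)=\{y:x\ll y\}$ and $I^-(x)=\{y:y\ll x\}$. By inertia, $I^\pm(x)=\{y:\pm\log_xy\in C_x\}$. The set $-\mathcal T$ is a causal structure with the reversed order.

Let $K_x=\{p:p\geq0\text{ on }C_x\}$ be the dual cone.

**Lemma 5.**

*(a) Each $C_x$ is convex.*

*(b) If $\log_xy\in\overline{\mathcal T}$ and $y\ll z$, then $x\ll z$.*

*(c) $\overline{\mathcal T}\cap T_xM=\overline{C_x}$.*

*Proof.* (a) For $v,w\in C_x$, put $y=\exp_x\varepsilon v$ and $z=\exp_x\varepsilon(v+w)$. As $\varepsilon\to0$ we have $\varepsilon^{-1}\log_yz\to w$. So $x\ll y\ll z$ for small $\varepsilon$, and therefore $v+w\in C_x$.

(b) Choose $x_i\ll y_i$ with $(x_i,y_i)\to(x,y)$. If $y\ll y'$, then $x_i\ll y_i\ll y'$ for large $i$. So $x\in\overline{I^-(y')}$. In particular $x\in\overline{I^-(z)}$.

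Suppose $x\notin I^-(z)$. By (a), some nonzero $p\in K_z$ vanishes on $\log_zx$. The function $f=-p\circ\log_z$ is nonnegative on $I^-(z)$, and $f(x)=0$, $df_x\ne0$.

Let $y\ll y'\ll z$ with $y'\neq x$. Then $-\log_{y'}x\in\overline{C_{y'}}$. So the geodesic from $y'$ through $x$ lies, on both sides of $x$, in $\overline{I^-(y')}\subset\overline{I^-(z)}$. Hence $df_x(\log_xy')=0$. These points $y'$ fill a nonempty open set, so $df_x=0$, a contradiction.

(c) For small $v\in\overline{\mathcal T}\cap T_xM$, apply (b) to $y=\exp_xv$ and let $z\to y$. This gives $v\in\overline{C_x}$. ∎

By (c) and the openness of $\mathcal T$, the cones $\overline{C_x}$ depend continuously on $x$. Hence so do the dual cones $K_x$. Moreover,
$$\mathcal N:=\partial\mathcal T\setminus0=\bigcup_x(\partial C_x\setminus0).$$
This set is invariant under the geodesic flow. It is a topological hypersurface, being locally a continuous graph in the direction of any vector of $C_x$.

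A *conormal* at $(x,v)\in\mathcal N$ is a nonzero $p\in K_x$ with $p(v)=0$. Call $(x,v)$ *regular* if its conormal is unique up to positive scaling. We use three facts. The first two are standard convexity [R, Theorems 25.5 and 25.6], and the third follows from the openness of $\mathcal T$.

* Regular points are dense in each $\partial C_x\setminus0$.
* Every conormal is a positive combination of limits of conormals at regular points of the same fibre.
* If points of $\mathcal N$ converge to a regular point, their normalized conormals converge to its conormal.

**Lemma 6.** *Along a geodesic $\gamma$ with $\dot\gamma\in\mathcal N$, the set of conormals is parallel. At a regular point $(x,v)$, the conormal is an eigencovector of $J_v$.*

*Proof.* Trivialize along $\gamma$ by parallel transport. Let $F_t$ be the set of conormals at $\dot\gamma(t)$, together with $0$. By the Jacobi equation, the differential of $\exp_{\gamma(s)}$ at $(t-s)\dot\gamma(s)$ is
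$$A(s,t)=\mathrm{Id}-\tfrac16(t-s)^2R(\,\cdot\,,\dot\gamma)\dot\gamma+O(|t-s|^3).\tag{6}$$
It fixes $\dot\gamma$.

Let $s<t$ and $p\in F_s$. Lemma 5(b) gives $I^+(\gamma(t))\subset I^+(\gamma(s))$. So $p\circ\log_{\gamma(s)}$ is nonnegative on $I^+(\gamma(t))$ and vanishes at $\gamma(t)$. Differentiating there gives
$$F_s\circ A(s,t)^{-1}\subset F_t.\tag{7}$$
The same argument for $-\mathcal T$ proves (7) when $t<s$.

Compose (7) over $l$ equal subintervals. By (6), the product of the matrices is $\mathrm{Id}+O(1/l)$. Since $F_t$ is closed, $F_s\subset F_t$ for all $s$ and $t$. So $F_t$ is constant.

If $F_t$ is the ray of $p$, then (6) and (7) show that $p\circ R(\,\cdot\,,\dot\gamma)\dot\gamma$ is proportional to $p$. ∎

**Proposition 7.** *Every nonempty open set $O\subset\mathcal N$ contains a nonempty open set $N$ that is a smooth hypersurface of $TM$, transverse to the fibres. It can be chosen so that its conormals form a hypersurface $\Sigma$ satisfying the hypotheses of Proposition 3. If $p$ is conormal at $(x,v)\in N$, then $T_p\Sigma_x$ is the annihilator of $v$.*

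*Proof.* Write $X^{\rm hor}$ and $X^{\rm ver}$ for the horizontal and vertical lifts to $TM$. Let $G$ be the geodesic spray.

**Step 1.** We find a smooth submanifold $N\subset O$ consisting of regular points, with a smooth conormal field $p$. It will be tangent to $G$, and its vertical tangent space will be exactly $(\ker p)^{\rm ver}$.

Let $\delta(x,v)$ be the discriminant of the characteristic polynomial of $J_v$. By (G3) it is a nonzero polynomial in $v$ for every $x$.

Suppose first that $\delta$ vanishes on $O$. Consider the least order of a $v$-derivative of $\delta$ that is not identically zero on $O$. A suitable derivative of one order less vanishes on $O$ and has nonzero vertical differential at some point of $O$. Near that point, $O$ lies in a smooth hypersurface transverse to the fibres. By invariance of domain it is open in that hypersurface. This gives $N$.

Otherwise, $O$ contains a regular point with $\delta\ne0$. Its conormal is an eigencovector for a simple eigenvalue of $J_v$. So it extends to a smooth eigencovector field $p(x,v)$ on a neighbourhood $\Omega$ in $TM$. We take $\Omega$ so small that $\mathcal N\cap\Omega\subset O$.

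By Lemma 6 and the third fact above, after shrinking $\Omega$, the field $p$ is the conormal at every regular point of $\mathcal N\cap\Omega$. By the second fact, all points of $\mathcal N\cap\Omega$ are then regular. So each $\partial C_x\cap\Omega$ is a $C^1$ hypersurface with tangent space $\ker p$.

It follows that $\mathcal N\cap\Omega$ is preserved by the local flows of $G$ and of all fields $X^{\rm ver}$, where $X$ is a smooth section of $\ker p$ on $\Omega$. By Sussmann's theorem [S], an orbit of this family is an immersed smooth submanifold tangent to its fields. Let $N$ be an embedded open piece of an orbit in $\mathcal N\cap\Omega$, chosen so that the projection to $M$ has constant rank. Its fibres lie in the sets $\partial C_x$, so its vertical tangent space is $(\ker p)^{\rm ver}$.

**Step 2.** Let $D$ denote covariant differentiation along $N$. For a section $X$ of $\ker p$,
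$$[G,X^{\rm ver}]=-X^{\rm hor}+(D_GX)^{\rm ver}.$$
By Lemma 6, $D_GX\in\ker p$. Hence $TN$ contains $\mathcal D=(\ker p)^{\rm hor}\oplus(\ker p)^{\rm ver}$.

Consider the one-forms $a=p(dx)$ and $a'=p(Dv)$ on $N$. There are two cases. Either $TN=\mathcal D$ and both forms vanish, or $\dim N=2n-1$ and $\ker a=\mathcal D$. In both cases $a'=\lambda a$ for a smooth function $\lambda$. So $da'=\lambda\,da$ on $\mathcal D$, where
$$da=Dp\wedge dx,\qquad da'=Dp\wedge Dv+p(R(\cdot,\cdot)v).$$

Let $X,Y\in\ker p$. Evaluation on $(X^{\rm ver},Y^{\rm ver})$ shows that $\mathrm{II}(X,Y)=(D_{X^{\rm ver}}p)(Y)$ is symmetric. Evaluation on $(X^{\rm hor},Y^{\rm ver})$ gives $(D_{X^{\rm hor}}p)(Y)=-\lambda\,\mathrm{II}(X,Y)$. Therefore
$$D_{X^{\rm hor}+\lambda X^{\rm ver}}\,p\in\mathbb Rp\qquad\text{for all }X\in\ker p.\tag{8}$$

**Step 3.** Shrink $N$ so that $\mathrm{II}$ has constant rank $j$ and the map $(x,v)\mapsto(x,\mathbb R_+p)$ has constant rank and embedded image. Let $\Sigma\subset T^*M$ be the cone over this image. Then $\dim\Sigma\le n+j+1$.

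By (8), the $\xi_{ij}$ are tangent to $\Sigma$. So $r\le j$ on $\Sigma$. The projectivized fibre of $\Sigma$ contains a $j$-dimensional submanifold of $\mathbb{RP}^{n-1}$. Hence the variety $\{r\le j\}$ has complex dimension at least $j$, and (G2) gives $j\geq n-2$.

Differentiating $p(v)=0$ gives $\mathrm{II}(\cdot,v)=0$. So $j=n-2$, and in particular $da\neq0$. Hence $\dim N=2n-1$, the submanifold $N$ is transverse to the fibres, and it is open in $\mathcal N$ by invariance of domain.

It follows that $\Sigma$ is a hypersurface transverse to the fibres, and that $T_p\Sigma_x$ is the annihilator of $v$. The direction of $v$ is not locally constant on a fibre of $N$. So no open piece of $\Sigma_x$ lies in a hyperplane. ∎

## 4. Proof of Theorem A

By Propositions 7 and 3, every nonempty open subset of $M$ contains an open set $U$ carrying an admissible nonsingular $H$, with $d=2$ or $n=d=3$. Let $M'$ be the union of these sets $U$.

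Apply the two propositions again to an arbitrary open subset of $\mathcal N|_U$. By Lemma 2 they produce the same $H$ up to scale. So on a dense subset of $\mathcal N|_U$, the conormal $p$ at $(x,v)$ satisfies
$$H_x(p)=0,\qquad v\in\mathbb R\,\partial_pH_x(p).\tag{9}$$
By continuity of conormals, (9) holds at every regular point over $U$.

**The quadratic case.** Put $g=H^{-1}$. By (9), $\partial C_x$ lies in the null cone of $g$. So $C_x\setminus\{g=0\}$ is a nonempty union of components of $\{g\ne0\}$.

Since $C_x\cap-C_x=\emptyset$, none of these components is invariant under $v\mapsto-v$. For $n\geq3$, the only non-invariant components are the two timelike cones of a Lorentzian form. So $g$ is Lorentzian, and the open set $C_x$ is one of its timelike cones. Lemma 4(a) gives alternative 1.

**The cubic case.** Fix $w\in C_x$ and regard $K_x$ as a compact convex set in the plane $p(w)=1$. Statement (9) says that a supporting line meeting $K_x$ in exactly one point is the tangent to the cubic at that point.

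A point with two supporting lines would have infinitely many lines of this kind. So $K_x$ has nonempty interior and a $C^1$ boundary. Extreme points are limits of exposed points [R, Theorem 18.6]. Hence every extreme point lies on the cubic, and its supporting line is the tangent there.

A maximal segment in $\partial K_x$ would therefore give a bitangent, which a nonsingular cubic does not have. So $\partial K_x$ is an oval of the cubic. Lemma 4(b) now gives alternative 2, after replacing the coordinates by their negatives if necessary.

**Strongly generic points.** These form an open set. It is empty for $n=3$, because then $r_0\le1$. Let $x$ be strongly generic, and choose $x_i\to x$ with $x_i\in M'$.

In an affine chart as above, the $K_{x_i}$ are solid ellipsoids. By (4), they are preserved by the local flows of the $Z_{ijl}$. Their limit $K_x$ is thus an invariant solid ellipsoid, of some dimension $m$.

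If $m=0$, then $r_0=0$ at that point. If $1\le m\le n-2$, then $r_0\le m-1$ on the relative boundary, which has dimension $m-1$. Both cases contradict (G2) for $r_0$. So $m=n-1$.

Thus the cones near $x$ are Lorentzian. They are given by a continuous family of nondegenerate quadratic forms $H$, which we normalize by fixing one coefficient. These forms solve
$$Z_{ijl}H=b_{ijl}H$$
with continuous coefficients $b_{ijl}$ linear in $p$.

The linearization of this system in $(H,b)$ is $Z\dot H=b\dot H+\dot bH$. Suppose $\dot H\ne0$. By the normalization, $\dot H$ is not a multiple of $H$. The ideal $(H,\dot H)$ is preserved by $E$ and the $Z_{ijl}$, and it defines a projective variety of dimension $n-3$. Lemma 1 gives $r_0\le n-3$ on that variety, again a contradiction.

So the linearization is injective, and the implicit function theorem shows that $H$ is smooth. The relations $\xi_{ij}H\in(H)$ extend from $M'$ by continuity. As in Proposition 3, $H$ is admissible, and Lemma 4(a) applies.

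**Uniqueness.** Let $\mathcal T'$ be another causal structure. By Lemma 2 and the above, $C'_x=\pm C_x$ on a dense set. By continuity of the cones, the sets $\{C'_x=C_x\}$ and $\{C'_x=-C_x\}$ are closed. They are disjoint and cover $M$. If $M$ is connected, one of them is all of $M$. ∎

## 5. Proof of Theorem C

**Causality.** For $k<-1$, the form $H_k$ is negative at $(1,1,1)$ and positive at the nonzero boundary points of the positive octant. So $K_x$ is the cone over the region bounded by the oval. By Bézout's theorem the oval is strictly convex and has no flex. Hence $\mathcal N$ is a smooth hypersurface, consisting of the vectors $v=-\partial_pH_k(p)$ with $p\in\partial K_x\setminus0$.

By (5), the Hamiltonian field on $\{H_k=0\}$ is $H_k^ih_i-\mu_0E$. So $p$ is parallel up to scale along bicharacteristics. Differentiating (5) in $p$ and using $p(v)=0$ shows that $v$ is also parallel up to scale. Thus the geodesic flow preserves $\mathcal N$, and hence $\mathcal T$. This proves inertia.

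By (4), $p(R(X,v)v)=0$ for $X\in\ker p$. Take $p$ parallel along a geodesic in $\mathcal N$ starting at $x$. Then $p(Y)$ satisfies one fixed scalar linear second-order equation for all Jacobi fields $Y$. If $Y(0)=0$, it follows that
$$p(Y(t))=c(t)\,p(Y'(0)).$$
In a convex neighbourhood there are no conjugate points, so $c(t)>0$ for $t>0$.

Consequently $\partial I^+(x)\setminus\{x\}$ is a smooth hypersurface whose inward conormal at $z$ lies in $K_z\setminus0$. A geodesic with velocity in $\mathcal T$ can only cross it inwards. Such a geodesic cannot leave $I^+(x)$ through $x$ either, since $C_x\cap-C_x=\emptyset$. This proves transitivity. The same argument shows that time-oriented Lorentzian Weyl geometries are causal structures.

**Genericity.** Write $u=d\psi$, where $\psi=\int dk/(1+k^3)$. Suppose $d\psi(0)=0$. Then
$$Z:=Z_{123}=\partial_pH_k\times\ell+O(|x|^2),\qquad \ell^a=\psi_{aa}+k\psi_{bc}.\tag{10}$$
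To check this, note that $Z_b=\epsilon^{ijl}p_l\,\partial_i\Gamma^a_{jb}\,p_a+O(|x|^2)$. The coefficient of $\psi_{11}$ is $(0,H_k^3,-H_k^2)$. The coefficient of $\psi_{12}$ is
$$(k^2p_1p_3,\,-kp_1^2,\,p_1p_2)+(kp_2^2,\,-k^2p_2p_3,\,-p_1p_2)=k(H_k^2,\,-H_k^1,\,0).$$
The remaining coefficients follow by cyclic symmetry.

Take $\psi=\psi(0)+\frac16\sum c_a(x^a)^3$, with distinct nonzero $c_a$, and put $L=\operatorname{diag}(c_a)$. Then $Z$ vanishes on the fibre over $0$. On that fibre, for $X,Y\in\ker p$, the bracket $[X^h,Z]$ is vertical and
$$\langle[X^h,Z],Y\rangle=B(X,Y):=\det(\partial_pH_k,\,LX,\,Y).$$
Cartan's formula for $d\vartheta$, together with (2), gives
$$\vartheta([Y^h,[X^h,Z]])=B(X,Y)+B(Y,X).$$
A nonzero bilinear form on a plane has rank two or has nonzero symmetric part. So $B\neq0$ implies $\dim\mathcal L\geq5$, that is, $r\geq1$.

Suppose $B=0$ at a complex $p$. If $H_k(p)\ne0$, then $L(\ker p)\subset\mathbb C\,\partial_pH_k$, which is impossible because $L$ is invertible. If $H_k(p)=0$, then $L$ preserves $\ker p$. So $p$ is a coordinate covector, but these do not lie on the cubic. This proves (G2).

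At $p=(1,0,0)$ we have $B=c_2X^2Y^3-c_3X^3Y^2$. This has rank two and nonzero symmetric part, so $r=2$. This proves (G1).

Now add $\frac\varepsilon2((x^1)^2+(x^3)^2)$ to $\psi$. For small $\varepsilon\neq0$, conditions (G1) and (G2) persist. Take $v=\partial_2$ at $0$. The eigencovectors of $J_v$ are the $p$ with $p_2=0$ and $\langle Z,v\rangle=0$. By (10), the second equation reads $\varepsilon(p_3^2-p_1^2)=0$. There are exactly two eigenlines, so (G3) holds.

By openness, all functions $k$ with a sufficiently close finite jet give connections that are generic near $0$. A Weyl connection in such a projective class would supply an admissible nondegenerate quadric alongside the admissible cubic $H_k$. This contradicts Lemma 2. ∎

## 6. Proof of Theorem D

### (a) Algebraic curvature tensors

Strong genericity is Zariski open, and each of the three spaces in the statement is a linear space containing the Weyl tensors. It therefore suffices to prove the following for a generic complex Weyl tensor:

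* $r_0>0$ everywhere;
* $r_0\geq n-2$ outside a finite set;
* $r_0=n-1$ somewhere;
* (G3) holds.

The last condition holds because, for a fixed non-null $v$, the operator $J_v$ is an arbitrary trace-free symmetric operator.

The group $O(n,\mathbb C)$ has two orbits on $\mathbb{CP}^{n-1}$. Suppose an invariant condition on $(R,p)$ has codimension $c$ in $R$ for fixed $p$. For generic $R$, it then defines a subset of codimension at least $c$ in the orbit of $p$. We estimate these codimensions.

**Non-null $p$.** The orbit has dimension $m=n-1$. The tensor $\Phi_p$ is an arbitrary trace-free element of $\Lambda^2\otimes\Lambda^1$ on $p^\perp$ with vanishing cyclic sum. Such tensors form a space of dimension $m(m^2-4)/3>m$. So $r_0=0$ does not occur generically.

For $m=3$ these tensors are the trace-free symmetric $3\times3$ matrices. Those of rank at most one are the $w\otimes w$ with $w$ null, and they have codimension three.

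For $m\ge4$, the inequality $r_0\le m-2$ means that $\Phi_p(\cdot,\cdot,P)=0$ for some two-plane $P$. Since $\Lambda^3P=0$, this imposes $m(m-1)$ independent conditions on tensors with vanishing cyclic sum. At most $m$ of them are lost on the trace-free subspace, and $P$ has $2(m-2)$ parameters. So the codimension is at least $(m-2)^2\geq m$. In all cases, $r_0\le n-3$ at only finitely many non-null points.

Rank $m$ is attained when $m=3$. To pass from $m$ to $m+1$, extend a tensor of rank $m$ by zero. Then add a small multiple of the tensor whose independent nonzero components, in an orthonormal basis, are
$$\Phi(e_{m+1},e_1,e_{m+1})=-\Phi(e_2,e_1,e_2)=1.$$
The result has rank $m+1$.

**Null $p$.** The orbit has dimension $s=n-2$. On $Q=p^\perp/p$, the tensor $\Phi_p$ consists of two parts:

* an arbitrary trace-free symmetric form $R(p,\cdot,\cdot,p)$;
* an arbitrary tensor $R(\cdot,\cdot,\cdot,p)\in\Lambda^2Q^*\otimes Q^*$ with vanishing cyclic sum.

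The trace of the second part is unconstrained. It is balanced by the components $R(p,q,\cdot,p)$, where $q$ is a complementary null vector.

We have $r_0\le n-3$ exactly when some nonzero $w\in Q$ annihilates both parts in their last free slot. For $s\geq3$ and fixed $w$, these are $s+\binom s2$ independent conditions. The codimension is therefore at least $1+\binom s2>s$.

For $s=2$, in a null basis of $Q$ and up to signs,
$$\Phi_p=\begin{pmatrix}\Psi_0&0&\Psi_1\\0&\tilde\Psi_0&\tilde\Psi_1\end{pmatrix}.\tag{11}$$
The four entries are independent Newman–Penrose components relative to $p$. Rank at most one has codimension two, and rank zero has codimension four. This proves (a).

### (b) The Kerr metric

We use standard Newman–Penrose notation [C]. Let $o,\iota$ be the principal spinors, with tetrad $l,n,m,\bar m$. The Kerr metric has type D, with $\kappa=\sigma=\nu=\lambda=0$. On an open dense set, $\Psi_2$ is not real and $\rho,\mu,\tau,\pi$ are all nonzero. We work on this set.

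**Non-null $p$.** Up to constant factors, $\Phi_p$ and $J_p$ are respectively the difference and the sum of
$$\Psi_2(1-3a\otimes a)\qquad\text{and}\qquad\bar\Psi_2(1-3b\otimes b).$$
Here $a,b\in p^\perp$ are the unit vectors corresponding to the self-dual and anti-self-dual principal bivectors.

The difference is trace-free. It has the nonzero eigenvalue $\Psi_2-\bar\Psi_2$ on $a^\perp\cap b^\perp$, so $r_0\geq2$. For $p$ in the plane of $l$ and $n$ we have $a=\pm b$, and then $r_0=3$. This gives (G1).

For a suitable complex $p$ we have $a\perp b$. The sum then has the distinct eigenvalues $-2\Psi_2+\bar\Psi_2$, $\Psi_2-2\bar\Psi_2$ and $\Psi_2+\bar\Psi_2$. So the discriminant of $J_v$ is a nonzero polynomial, and (G3) holds.

**Null $p$.** Write $p=\omega\otimes\tilde\omega$. By (11), $r_0=2$ unless $\omega$ or $\tilde\omega$ is principal. This leaves four lines, which meet in the points $l,n,m,\bar m$. On the lines, away from those points, $r_0=1$.

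Consider the line $\omega=o$, with $\tilde\omega$ not principal. Combine the second and third columns of (11) to obtain a vertical field that vanishes at $p$. Its bracket with $X^h$ is vertical at $p$, and its first component is $X^h\Psi_1$. This is a nonzero multiple of $o^A\nabla_Xo_A$.

The covector $o^A\nabla o_A$ is nonzero because $\rho\ne0$. So it is nonzero on $\ker p$ for all but at most one $p$. Hence $r\geq2$ outside a finite subset of this line. The other three lines are treated in the same way.

At each of the four intersection points, the field given by the third column of (11) vanishes. We bracket it with two fields $X^h$. Up to nonzero factors, the results are:

| $p$ | directions $X$ | resulting vertical vectors |
|---|---|---|
| $l$ | $\bar m,\ m$ | $(\rho,0),\ (0,\bar\rho)$ |
| $n$ | $m,\ \bar m$ | $(\mu,0),\ (0,\bar\mu)$ |
| $m$ | $n,\ l$ | $(\tau,0),\ (0,\bar\pi)$ |
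| $\bar m$ | $l,\ n$ | $(\pi,0),\ (0,\bar\tau)$ |

So $\dim\mathcal L\geq6$ at these points, that is, $r\geq1$. Thus $\{r=0\}$ is empty and $\{r\le1\}$ is finite, which is (G2). ∎
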